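\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmM}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathbf d}
\newcommand{\PP}{\mathcal P}
\newcommand{\GG}{\mathcal G}
\newcommand{\CC}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On universal starting points for Newton's method in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F80, 65H10; Secondary 37F10}

\begin{abstract}
Hubbard, Schleicher and Sutherland found a finite set, depending only on $d$, from which Newton's method reaches all roots of every polynomial of degree $d$ with roots in the unit disc. We prove that no such set exists for systems of $n\ge2$ equations of any prescribed degrees $d_1,\dots,d_n\ge2$, and that random starting points do no better. Unless the degrees are $(d,d)$ or $(2,2,2)$, no finite set is sure to find even one root. The failure occurs on open sets of systems with only simple roots. We also show that for unequal degrees Newton's method can diverge to infinity on an open cone, whatever the lower order terms are.
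\end{abstract}
\maketitle

\section{Introduction}

Let $F=(F_1,\dots,F_n):\C^n\to\C^n$ be a polynomial map. \emph{Newton's method} for the system $F=0$ is the dynamical system generated by
\[
N_F(X)=X-DF(X)^{-1}F(X),
\]
which we regard as defined where $\det DF\ne0$. Its fixed points are the simple roots of $F$, and they are superattracting. The \emph{basin} $B_F(\zeta)$ of a root $\zeta$ is the set of points whose orbit is defined for all times and tends to $\zeta$. We write $B_F$ for the union of the basins of all roots.

For $n=1$ the global dynamics is well understood. There may be attracting cycles other than the roots, as for $z^3-2z+2$ (see \cite{smale}). Nevertheless, good starting points can be chosen in advance. Przytycki \cite{prz} proved that the immediate basins of the roots are simply connected and unbounded (see also Shishikura \cite{shi}). Estimates of their width near infinity were used to locate starting points by Sutherland \cite{sut} and Manning \cite{man}. This work culminated in a theorem of Hubbard, Schleicher and Sutherland \cite{hss}: for every $d$ there is a \emph{universal set} of about $1.11\,d\log^2d$ points which meets the basin of every root of every polynomial of degree $d$ with roots in the unit disc. Bollob\'as, Lackmann and Schleicher \cite{bls} showed that $O(d(\log\log d)^2)$ random points suffice with high probability.

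Much less is known for $n\ge2$. Hubbard and Papadopol \cite{hp} began the global theory with the case of two quadratic equations, and Roeder \cite{roe} described the topology of the basins in a special family. Reinke, Schleicher and Stoll \cite{rss} studied the Weierstrass method, which is Newton's method for a particular system, and found attracting cycles and curves of escaping points. To our knowledge, it has not been decided whether the theorem of \cite{hss} has a counterpart for systems. Attracting cycles alone do not decide this, since they are already present for $n=1$.

In this paper we answer the question in the negative. Fix $n\ge2$ and degrees $\dd=(d_1,\dots,d_n)$ with all $d_\nu\ge2$. Let $\PP_\dd$ be the vector space of systems with $\deg F_\nu\le d_\nu$. Let $\GG_\dd\subset\PP_\dd$ be the open set of systems having exactly $d_1\cdots d_n$ roots, all of them simple and contained in the open unit ball.

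\begin{thmM}
Let $\mu$ be a Borel probability measure on $\C^n$ and let $\eps>0$. There is a non-empty open set of systems $F\in\GG_\dd$ such that:
\begin{itemize}
\item[$(a)$] $\mu(B_F(\zeta))<\eps$ for some root $\zeta$ of $F$,
\item[$(b)$] $\mu(B_F)<\eps$, provided $\dd$ is neither $(2,2,2)$ nor a pair $(d,d)$.
\end{itemize}
\end{thmM}

For the uniform measure on a finite set $S$ and $\eps=1/\#S$, this gives the following.

\begin{cor*}
For every finite set $S\subset\C^n$ there is a non-empty open set of systems in $\GG_\dd$, each having a root whose basin misses $S$. If $\dd$ is neither $(2,2,2)$ nor $(d,d)$, the systems can be chosen so that no point of $S$ converges to any root.
\end{cor*}

Likewise, under the assumption of $(b)$, the basins can fill an arbitrarily small fraction of the volume of any given ball. In one variable, by contrast, they occupy a definite proportion of the plane near infinity \cite[Section~4]{hss}. Part $(a)$ has no exceptions, but we do not know whether $(b)$ holds in the excluded cases. Our results concern starting points fixed in advance, as in \cite{hss,bls}, and not starting points computed from $F$.

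The proof of the Main Theorem depends on whether the degrees are all equal. If they are not, then the basic one-dimensional fact that infinity is repelling breaks down. The \emph{leading form} $\widehat F$ of $F\in\PP_\dd$ is the system formed by the homogeneous parts of degree $d_\nu$ of the $F_\nu$.

\begin{thmA}[\bf Invariant cones at infinity]
Suppose $d_1\ne d_2$. There are a non-empty open set $\mathcal H$ of leading forms and a compact neighbourhood $U$ of $(1,0,\dots,0)$ in the hyperplane $\{X_1=1\}$ with the following property. For every $F\in\PP_\dd$ with $\widehat F\in\mathcal H$ there is $r>0$ such that all iterates of $N_F$ are defined on
\[
\CC_r=\{tX: X\in U,\ t\in\C,\ |t|\ge r\}
\]
and tend to infinity there. The same $r$ serves for all systems close to $F$.
\end{thmA}

For instance, the proof shows that Newton's method diverges on an open set for \emph{every} system
\[
x^2+xy+2y^2+\text{lower terms}=0,\qquad x^3+2x^2y+5xy^2+5y^3+\text{lower terms}=0.
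\]
The idea of obtaining escaping orbits from a periodic direction of a homogeneous model is used in \cite{rss}, where it yields curves of such orbits. We obtain open sets because the direction can be made superattracting.

If all the degrees equal $d$, then $N_F$ is close to multiplication by $1-1/d$ in generic directions at infinity, so the orbits do approach the roots. In this case we prove two results. In both, $\mu$ and $\eps$ are as in the Main Theorem.

\begin{thmB}[\bf Most roots are missed]
Let $\dd=(d,\dots,d)$. For a non-empty open set of systems in $\GG_\dd$, the basins of some $d$ of the $d^n$ roots have total $\mu$-measure greater than $1-\eps$.
\end{thmB}

\begin{thmC}[\bf All roots are missed]
Let $\dd=(d,\dots,d)$, where either $d\ge3$ and $n\ge3$, or $d=2$ and $n\ge4$. For a non-empty open set of systems in $\GG_\dd$, the basins of attracting cycles of period $2$ or $3$ have total $\mu$-measure greater than $1-\eps$.
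\end{thmC}

Theorem~B gives part $(a)$ of the Main Theorem for equal degrees, and Theorem~C gives part $(b)$.

Section~\ref{sec:tools} collects the tools. In Section~\ref{sec:A} we prove Theorem~A and deduce the Main Theorem for unequal degrees. Section~\ref{sec:B} contains the proof of Theorem~B. In Section~\ref{sec:cycles} we construct the cycles needed for Theorem~C, which is proved in Section~\ref{sec:C}.

\section{Background and tools}\label{sec:tools}

We denote by $\D^n$ the open unit polydisc and by $|\cdot|$ the Euclidean norm.

\subsection{Newton maps}
Differentiating the identity $DF(X)(X-N_F(X))=F(X)$, we obtain
\begin{equation}\label{eq:DN}
DN_F(X)\,\xi=DF(X)^{-1}D^2F(X)\bigl(X-N_F(X),\,\xi\bigr).
\end{equation}
The map $N_F$ does not change when the equations are multiplied by non-zero constants. For an invertible affine map $A$ we have
\begin{equation}\label{eq:affine}
N_{F\circ A}=A^{-1}\circ N_F\circ A.
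\end{equation}

A system is \emph{regular} if its leading form vanishes only at $0$. By B\'ezout's Theorem, a regular system has $d_1\cdots d_n$ roots counted with multiplicity, and these depend continuously on the system. Regular systems with only simple roots form an open dense subset of $\PP_\dd$.

\subsection{Normalization and perturbation}
Choose $b\in\C^n$ with $|b|<1/2$ such that the hyperplanes $\{X_1=b_1\}$ and $\{X_2=b_2\}$ have $\mu$-measure zero. In the coordinates $s=2\sqrt n\,(X-b)$, the polydisc $\D^n$ lies inside the original unit ball. By \eqref{eq:affine}, we may therefore assume throughout that
\begin{equation}\label{eq:mu}
\mu\{s: s_1s_2=0\}=0,
\end{equation}
and that $\GG_\dd$ is defined with $\D^n$ in place of the unit ball.

\begin{lem}[\bf Perturbation]\label{lem:pert}
Let $F\in\PP_\dd$ be regular, and let $A$ be an invertible linear map such that $A(\D^n)$ contains all roots of $F$. Let $\Omega$ be the union of the basins of finitely many attracting cycles of $N_F$, and suppose $\mu(A^{-1}(\Omega))>1-\eps$. Then every $G$ in some non-empty open subset of $\GG_\dd$ has attracting cycles, of the same number and periods, whose basins have total measure greater than $1-\eps$.
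\end{lem}

\begin{proof}
Take a compact set $K\subset A^{-1}(\Omega)$ with $\mu(K)>1-\eps$. By \eqref{eq:affine}, $K$ lies in the basins of the corresponding cycles of $N_{F\circ A}$. Attracting cycles persist under perturbation, and a compact subset of their basins remains in the basins. Every $G$ close to $F\circ A$ is regular and has its roots in $\D^n$. Those with only simple roots form the required open set.
\end{proof}

\subsection{Newton's method for $x^d-1$}\label{sec:P}
Fix $d\ge2$ and put $\rho=1-1/d$. The Newton map of $x^d-1$ is
\[
P(x)=\rho x+\frac{1}{d\,x^{d-1}}.
\]
Let $\mathcal B\subset\C$ be the union of the basins of the $d$-th roots of unity.

\begin{lem}[\bf Almost every point converges]\label{lem:full}
The set $\C\setminus\mathcal B$ has zero area.
\end{lem}

\begin{proof}
The critical points of $P$ are the roots of unity and, for $d\ge3$, the point $0$. The latter is mapped to the repelling fixed point $\infty$. By Sullivan's Theorem and the classification of periodic Fatou components (see \cite{milnor}), the Fatou set equals $\mathcal B$.

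If the Julia set of a rational map is not the whole sphere, then the orbit of almost every point of the Julia set tends to the postcritical set \cite[Theorem~3.9]{mcm}. Here such an orbit must tend to $\infty$, and hence land on it. There are only countably many such points.
\end{proof}

By the Koenigs linearization theorem at $\infty$ (see \cite[Section~8]{milnor}), there is a meromorphic function $\Phi$ on $\C^*$, univalent near $\infty$, such that
\[
\Phi(\rho\xi)=P(\Phi(\xi)),\qquad \Phi(\xi)/\xi\to1\quad\text{as }\xi\to\infty.
\]
For $\xi\in\C^*$ and large $m$ we can write $\rho^{-m}\xi=\Phi(\rho^{-m}\xi^{(m)})$. Then
\begin{equation}\label{eq:koenigs}
P^{m+i}(\rho^{-m}\xi)=\Phi(\rho^i\xi^{(m)})\quad\text{for }i\ge-m,\qquad\text{and}\quad \xi^{(m)}\to\xi\quad\text{as }m\to\infty.
\end{equation}
We apply $P$ and $\Phi$ to vectors coordinatewise.

\section{Proof of Theorem A}\label{sec:A}

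The Newton map of a homogeneous system is homogeneous of degree one, so it acts on directions. We find a cycle of directions of period two along which lengths are doubled, and which attracts all nearby directions. Far from the origin, the lower order terms are too small to destroy it.

Write $X=(x,y,X_3,\dots,X_n)$, $u=(1,0,\dots,0)$ and $v=(0,1,0,\dots,0)$.

\begin{prop}[\bf A superattracting direction]\label{prop:H}
If $d_1\ne d_2$, there is a homogeneous system $H$ of degrees $\dd$ such that $N_H(u)=v$, $N_H(v)=2u$, and the image of $D(N_H^2)(u)$ is the line $\C u$.
\end{prop}

\begin{proof}
Put $h_2=x^2+xy+2y^2$, $h_3=x^3+2x^2y+5xy^2+5y^3$, and
\[
h_k=x^k+(k-1)x^{k-1}y+\tfrac12(k-1)(k+2)x^{k-2}y^2+(k-1)xy^{k-1}+2y^k\qquad(k\ge4).
\]
For all $k\ge2$, a direct computation gives
\begin{gather}
h_k(1,0)=1,\qquad \nabla h_k(1,0)=(k,\,k-1),\label{eq:h1}\\
h_k(0,1)\ne0,\qquad \nabla h_k(0,1)=h_k(0,1)\bigl(\tfrac{k-1}2,\,k\bigr),\label{eq:h2}\\
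\nabla(\partial_xh_k-\partial_yh_k)(1,0)=(k-1)(1,-3).\label{eq:h3}
\end{gather}
Let $H_1=h_{d_1}$, $H_2=h_{d_2}$ and $H_\nu=X_\nu(x+y)^{d_\nu-1}$ for $\nu\ge3$.

At $u$ and at $v$ the matrix $DH$ is block diagonal, with a $2\times2$ block and an identity block. By \eqref{eq:h1} and \eqref{eq:h2}, the first block is invertible because $d_1\ne d_2$. The same formulas give
\[
H(u)+DH(u)(v-u)=0,\qquad H(v)+DH(v)(2u-v)=0.
\]
Hence $N_H(u)=v$ and $N_H(v)=2u$.

The rows of $D^2H(u)(u-v,\cdot)$ are the gradients at $u$ of the functions $\partial_xH_\nu-\partial_yH_\nu$. They vanish for $\nu\ge3$, and the first two are proportional by \eqref{eq:h3}. By \eqref{eq:DN}, $DN_H(u)$ has rank at most one. Since $N_H$ is homogeneous of degree one, Euler's identity gives $DN_H(u)u=v$ and $DN_H(v)v=2u$. So the image of $DN_H(u)$ is $\C v$, and $DN_H(v)$ maps this line onto $\C u$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm A}]
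For $X$ near $u$ in the hyperplane $\{X_1=1\}$, write $N_H^2(X)=\lambda(X)g(X)$, where $\lambda(X)\in\C$ and $g(X)$ lies in this hyperplane. By Proposition~\ref{prop:H}, we have $\lambda(u)=2$, $g(u)=u$ and $Dg(u)=0$. Hence, for a small closed ball $U$ about $u$ in the hyperplane, the following holds with $G=H$: the map $N_G^2$ is defined on $U$, and
\begin{equation}\label{eq:open}
|N_G|>\tfrac12\ \text{ on }U,\qquad N_G^2(U)\subset\{tX:\ |t|>\tfrac32,\ X\in\operatorname{int}U\}.
\end{equation}
As $U$ is compact, the same holds for all $G$ in an open neighbourhood $\mathcal V$ of $H$ in $\PP_\dd$. Let $\mathcal H$ be the set of homogeneous systems in $\mathcal V$.

Given $F\in\PP_\dd$ and $t\ne0$, let $F^t$ be the system with components $t^{-d_\nu}F_\nu(tX)$. Then $N_F(tX)=tN_{F^t}(X)$, and $F^t\to\widehat F$ as $|t|\to\infty$, locally uniformly in $F$. So if $\widehat F\in\mathcal H$, there is $r$ such that $F^t\in\mathcal V$ for $|t|\ge r$, and the same $r$ works for nearby systems. For all $r'\ge r$, condition \eqref{eq:open} now gives
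\[
N_F^2(\CC_{r'})\subset\CC_{3r'/2},\qquad |N_F|>r'/2\ \text{ on }\CC_{r'}.
\]
Thus both the even and the odd iterates tend to infinity on $\CC_r$.
\end{proof}

\begin{proof}[Proof of the Main Theorem for unequal degrees]
After renumbering, we have $d_1\ne d_2$. Choose a regular system $F$ with $\widehat F\in\mathcal H$, and take $r$ from Theorem~A. Choose $a>0$ such that $a\D^n$ contains the roots of $F$. By \eqref{eq:mu}, there is a compact set $K\subset\{s_1\ne0\}$ with $\mu(K)>1-\eps$. For large $t>a$, the map
\[
A(s)=(ts_1,as_2,\dots,as_n)
\]
sends $K$ into $\CC_r$, and $A(\D^n)$ contains the roots of $F$.

Let $G$ be a system close to $F$ with only simple roots. Then $G\circ A\in\GG_\dd$, and by \eqref{eq:affine} all points of $K$ tend to infinity under $N_{G\circ A}$. These systems $G\circ A$ form a non-empty open set. This proves $(b)$, and hence $(a)$.
\end{proof}

\section{Proof of Theorem B}\label{sec:B}

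We consider $l\ge2$ uncoupled copies of the equation $x^d-1=0$. A linear map squeezes most of the starting points towards the diagonal, and then all coordinates converge to the same root of unity. The second condition below is needed only in Section~\ref{sec:C}.

\begin{defn*}[\bf Admissible vectors]
A vector $\xi\in(\C^*)^l$ is \emph{admissible} if:
\begin{itemize}
\item[(i)] $\Phi(\xi_1),\dots,\Phi(\xi_l)$ lie in the basin of one and the same root of unity,
\item[(ii)] $\Phi(\rho^i\xi_1)\ne\Phi(\rho^i\xi_2)$ for all $i\in\Z$.
\end{itemize}
\end{defn*}

For $2\le l\le n$ and $s\in\C^n$, write $s'=(s_1,\dots,s_l)$ and $s''=(s_{l+1},\dots,s_n)$.

\begin{prop}[\bf Synchronization]\label{prop:sync}
There is an invertible linear map $L$ of $\C^l$ such that
\[
\mu\{s: Ls'\text{ is admissible}\}>1-\eps.
\]
\end{prop}

\begin{proof}
We look for $L$ among the maps
\[
L_\delta s'=\tau\,(s_1,\ s_1+\delta s_2,\ \dots,\ s_1+\delta s_l),\qquad \tau\in\C^*,\quad\delta>0.
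\]
By Lemma~\ref{lem:full}, the set $\C^*\setminus\Phi^{-1}(\mathcal B)$ has zero area. By \eqref{eq:mu} and Fubini's Theorem, we can fix $\tau$ such that $\Phi(\tau s_1)\in\mathcal B$ for $\mu$-almost every $s$.

The basins are open, so for each such $s$ the vector $L_\delta s'$ satisfies (i) for all small $\delta$. Hence there are $\delta_0>0$ and a set of measure greater than $1-\eps$ on which (i) holds for all $\delta\in(0,\delta_0)$.

If $s_1s_2\ne0$, then for each $i$ the function $\delta\mapsto\Phi(\rho^i\tau(s_1+\delta s_2))$ is non-constant and meromorphic away from one point. So, for this $s$, condition (ii) fails for at most countably many $\delta$. By Fubini's Theorem again, there is $\delta\in(0,\delta_0)$ for which (ii) holds $\mu$-almost everywhere. Take $L=L_\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm B}]
Let $F=(x_1^d-1,\dots,x_n^d-1)$. This system is regular, and $N_F$ is $P$ applied coordinatewise. Let $\Omega$ be the union of the basins of the $d$ roots $(\alpha,\dots,\alpha)$, $\alpha^d=1$.

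Take $L$ from Proposition~\ref{prop:sync} with $l=n$, and put $A_m=\rho^{-m}L$. If $Ls$ is admissible, then \eqref{eq:koenigs} gives $N_F^m(A_ms)\to\Phi(Ls)\in\Omega$. So $A_ms\in\Omega$ for all large $m$. Consequently, for large $m$ we have $\mu(A_m^{-1}(\Omega))>1-\eps$, and $A_m(\D^n)$ contains the roots of $F$. Lemma~\ref{lem:pert} completes the proof, since the fixed points of a Newton map are roots.
\end{proof}

\section{Attracting cycles and coupled systems}\label{sec:cycles}

In this section we prepare the proof of Theorem~C. Put $k=1$ if $d\ge3$, and $k=2$ if $d=2$.

\begin{lem}[\bf A cycle through the origin]\label{lem:cycle}
There is a regular system $R:\C^k\to\C^k$, with all degrees equal to $d$, such that $0$ is a periodic point of $N_R$ of period $p\in\{2,3\}$ and $D(N_R^p)(0)$ is nilpotent.
\end{lem}

\begin{proof}
For $d\ge3$ take $R(z)=z^d-(d-1)z+d-1$, which extends the classical example $z^3-2z+2$. Then $N_R(0)=1$ and $N_R(1)=0$. Moreover $N_R'(0)=0$, because $R''(0)=0$.

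For $d=2$ let $\sigma$ be a root of $\sigma^3+\sigma^2-13\sigma-1$, and let
\[
R(x,y)=\bigl(x+y^2,\ \ x^2+(1-\sigma)xy+(\sigma-2)x-y+1\bigr).
\]
This system is regular. At the points $a_0=(1,0)$, $a_1=(0,0)$, $a_2=(0,1)$ it takes the values $(1,\sigma)$, $(0,1)$, $(1,0)$. Its Jacobian matrices there are
\[
J_0=\begin{pmatrix}1&0\\ \sigma&-\sigma\end{pmatrix},\qquad
J_1=\begin{pmatrix}1&0\\ \sigma-2&-1\end{pmatrix},\qquad
J_2=\begin{pmatrix}1&2\\ -1&-1\end{pmatrix}.
\]
These are invertible, and one checks that $N_R(a_j)=a_{j+1}$, with indices modulo $3$.

Since $R$ is quadratic, \eqref{eq:DN} gives $D_j:=DN_R(a_j)=J_j^{-1}(J_j-J_{j+1})$. With $e=(0,1)$, we find
\begin{gather*}
D_0(\xi_1,\xi_2)=-\frac{2\xi_1+(1-\sigma)\xi_2}{\sigma}\,e,\qquad D_1e=(-2,\ 4-2\sigma),\\
D_2D_1e=(4\sigma^2-12\sigma-4,\ -2\sigma^2+4\sigma+6).
\end{gather*}
Therefore
\[
D_0D_2D_1e=-\frac2\sigma\,(\sigma^3+\sigma^2-13\sigma-1)\,e=0.
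\]
The matrix $D(N_R^3)(0)=D_0D_2D_1$ has its image in $\C e$ and annihilates $e$, so it is nilpotent.
\end{proof}

Let $\Gamma$ denote this cycle. Under the assumptions of Theorem~C we have $l:=n-k\ge2$. For $M\ge1$ and $(x,z)\in\C^l\times\C^k$, define
\[
F_M(x,z)=\bigl(x_1^d-1,\ \dots,\ x_l^d-1,\ \ M(x_2-x_1)z+R(z)\bigr).
\]
This is a regular system of degrees $(d,\dots,d)$. At a root we have $|R(z)|\le2M|z|$, while $|R(z)|\ge c_0|z|^2$ for some $c_0>0$ and all large $z$. Hence there is a constant $C_R$ such that
\begin{equation}\label{eq:roots}
|z|<C_RM\quad\text{at all roots of }F_M.
\end{equation}

The Newton map of $F_M$ is a skew product. Put $\eta=M(x_2-x_1)$ and $\eta'=M(P(x_2)-P(x_1))$. Solving the linearized equations, we obtain $N_{F_M}(x,z)=(P(x),f_{\eta,\eta'}(z))$, where
\[
f_{\eta,\eta'}(z)=\bigl(\eta I+DR(z)\bigr)^{-1}\bigl((\eta-\eta')z+DR(z)z-R(z)\bigr).
\]
In particular $f_{0,0}=N_R$. So for every $d$-th root of unity $\alpha$, the set $\{(\alpha,\dots,\alpha)\}\times\Gamma$ is a cycle of $N_{F_M}$ of period $p$. It is attracting, because the derivative is block triangular and $P'(\alpha)=0$. Let $\Omega_M$ be the union of the basins of these $d$ cycles.

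The next two lemmas describe $f_{\eta,\eta'}$ for large and for small $\eta$.

\begin{lem}[\bf Strong coupling]\label{lem:strong}
For every $Z\ge1$ there is $C_Z\ge1$ such that, for $|z|\le Z$, $|\eta|\ge2C_Z$ and $c=1-\eta'/\eta$, the point $f_{\eta,\eta'}(z)$ is defined and
\[
|f_{\eta,\eta'}(z)-cz|\le\frac{2C_Z(1+|c|)}{|\eta|}.
\]
\end{lem}

\begin{proof}
Let $C_Z\ge1$ bound $\|DR(z)\|$, $|DR(z)z|$ and $|DR(z)z-R(z)|$ for $|z|\le Z$. Then $\|(\eta I+DR(z))^{-1}\|\le2/|\eta|$. The estimate follows from the identity
\[
f_{\eta,\eta'}(z)-cz=\bigl(\eta I+DR(z)\bigr)^{-1}\bigl(DR(z)z-R(z)-c\,DR(z)z\bigr).\qedhere
\]
\end{proof}

\begin{lem}[\bf Weak coupling]\label{lem:weak}
There is $\kappa\in(0,1)$ with the following property. If $|z_0|\le\kappa$, $|\eta_i|\le\kappa$ for all $i\ge0$, and $\eta_i\to0$, then the sequence $z_{i+1}=f_{\eta_i,\eta_{i+1}}(z_i)$ is defined and tends to $\Gamma$.
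\end{lem}

\begin{proof}
By Lemma~\ref{lem:cycle}, there are a norm $\|\cdot\|$ and a closed ball $B$ about $0$ in this norm on which $\|N_R^p(z)\|\le\|z\|/2$. If $\eta_i,\dots,\eta_{i+p}$ are small, then the composition of the corresponding $p$ maps is defined on $B$. It differs from $N_R^p$ by $O(\max_{i\le j\le i+p}|\eta_j|)$.

So for small $\kappa$ these compositions map $B$ into itself, $z_0$ lies in $B$, and $\|z_{(j+1)p}\|\le\|z_{jp}\|/2+o(1)$. Hence $z_{jp}\to0$, and the whole sequence tends to $\Gamma$.
\end{proof}

\section{Proof of Theorem C}\label{sec:C}

We first describe the mechanism. While $x$ comes in from infinity, the coupling $\eta$ is large and $z$ is contracted towards $0$. Afterwards all coordinates of $x$ converge to a common root, so $\eta$ tends to zero and $z$ is eventually governed by $N_R$.

The danger is the transition, where $\eta$ is of moderate size and $z$ is out of control. However, the convergence of $x$ is superattracting. Therefore, for most values of $M$, the coupling drops from very large to very small in a single step. At that moment $z$ is still close to $0\in\Gamma$, and it is captured by the cycle.

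Take $L$ from Proposition~\ref{prop:sync}, and define
\[
A_{m,M}(s)=(\rho^{-m}Ls',\ C_RMs'').
\]
In Steps 1--4 we fix a point $s$ such that $\xi=Ls'$ is admissible.

\subsection*{Step 1. The limit orbit}
For $i\in\Z$ put
\[
y_i=\Phi(\rho^i\xi_2)-\Phi(\rho^i\xi_1)\ne0,\qquad q_i=y_{i+1}/y_i,\qquad c_i=1-q_i.
\]
Note that $\xi_1\ne\xi_2$, by (ii). Since $\Phi(\zeta)/\zeta\to1$ at infinity, we have
\begin{equation}\label{eq:past}
y_i=\rho^i(\xi_2-\xi_1+o(1)),\qquad q_i\to\rho,\qquad c_i\to1/d\le1/2\qquad\text{as }i\to-\infty.
\end{equation}
These asymptotics are uniform when $\xi$ varies in a small neighbourhood.

The number $q_i$ is the divided difference of $P$ at $\Phi(\rho^i\xi_1)$ and $\Phi(\rho^i\xi_2)$. As $i\to+\infty$, both points tend to the same root $\alpha$ at least exponentially fast, and $P'(\alpha)=0$. Hence $\sum_{i\ge0}|q_i|<\infty$.

It follows that $|q_i|\le\theta$ for some $\theta<1$ and all but finitely many $i\in\Z$. It also follows that $|c_i|\le3/5$ for all sufficiently negative $i$, and that $\prod_{i\ge0}(1+|q_i|)<\infty$. So there is $C\ge1$ such that
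\begin{equation}\label{eq:C}
\prod_{j\le h<i}|c_h|\le C\quad\text{for all }j\le i,\qquad\qquad \sum_{h\le J}\frac1{|y_h|}\le\frac C{|y_J|}\quad\text{for all }J\in\Z.
\end{equation}
Moreover,
\begin{equation}\label{eq:prod}
\begin{aligned}
&\sup_{i\ge j}\prod_{j\le h<i}|c_h|\le1&&\text{for all sufficiently negative }j,\\
&\lim_{j\to-\infty}\prod_{j\le h<i}|c_h|=0&&\text{for every }i.
\end{aligned}
\end{equation}

\subsection*{Step 2. Good values of $M$}
Let $C_1$ be the constant of Lemma~\ref{lem:strong} for $Z=1$, and put $\Theta=8C_1C^3/\kappa$. We call $M\ge1$ \emph{good} for $s$ if there is $J$ such that
\begin{equation}\label{eq:good}
M|y_J|\ge\Theta\qquad\text{and}\qquad M|y_i|\le\kappa\quad\text{for all }i>J.
\end{equation}
We claim that the set of $t$ for which $e^t$ is good has density one in $[0,\infty)$.

Indeed, let $t_i=-\log|y_i|$. Then $t_{i+1}-t_i=-\log|q_i|\to\infty$ as $i\to+\infty$. For large $J$, condition \eqref{eq:good} holds whenever
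\[
t_J+\log\Theta\le\log M\le t_{J+1}+\log\kappa.
\]
This omits a set of bounded length from each interval $[t_J,t_{J+1}]$, and the lengths of these intervals tend to infinity. The claim follows.

\subsection*{Step 3. Capture by the cycle}
Let $M$ be good for $s$, and take $J$ as in \eqref{eq:good}. We show that
\begin{equation}\label{eq:capture}
\{\Phi(\rho^j\xi)\}\times\{|z|\le\tfrac12\}\subset\Omega_M\qquad\text{for all sufficiently negative }j.
\end{equation}
Put $\eta_i=My_i$. The orbit of a point $(\Phi(\rho^j\xi),z_j)$ of this set consists of the points $(\Phi(\rho^i\xi),z_i)$, $i\ge j$, where $z_{i+1}=f_{\eta_i,\eta_{i+1}}(z_i)$.

By \eqref{eq:C} and \eqref{eq:good}, we have $|\eta_i|\ge\Theta/C\ge2C_1$ for $i\le J$. So, as long as $i\le J$ and $|z_i|\le1$, Lemma~\ref{lem:strong} gives
\[
|z_{i+1}|\le|c_i|\,|z_i|+\frac{4C_1C}{M|y_i|}.
\]
Iterating this inequality and using \eqref{eq:C}, we obtain
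\[
|z_{i+1}|\le\frac12\prod_{h=j}^{i}|c_h|+\frac{4C_1C^3}{M|y_J|}\le\frac12\prod_{h=j}^{i}|c_h|+\frac\kappa2.
\]
Let $j$ be sufficiently negative. By \eqref{eq:prod}, the right-hand side is at most $1$, so the estimate holds by induction for all $j\le i\le J$. By \eqref{eq:prod} again, it gives $|z_{J+1}|\le\kappa$.

For $i\ge J+1$ we have $|\eta_i|\le\kappa$, and $\eta_i\to0$. By Lemma~\ref{lem:weak}, the points $z_i$ are defined and tend to $\Gamma$. Since $\Phi(\rho^i\xi)\to(\alpha,\dots,\alpha)$, this proves \eqref{eq:capture}.

\subsection*{Step 4. The approach from infinity}
We show that if $M$ is good for $s$, then
\begin{equation}\label{eq:final}
A_{m,M}(s)\in\Omega_M\qquad\text{for all large }m.
\end{equation}
Let $Z=\max(1,C_RM|s''|)$, which does not depend on $m$. By the uniformity in \eqref{eq:past}, we can fix $j$ satisfying \eqref{eq:capture} and a neighbourhood $W$ of $\xi$ with the following property. For all $\tilde\xi\in W$ and $i\le j$, the coordinates of $\Phi(\rho^i\tilde\xi)$ are finite and non-zero, and the numbers $\tilde y_i,\tilde c_i$ defined by $\tilde\xi$ satisfy
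\[
|\tilde c_i|\le3/5,\qquad M|\tilde y_i|\ge32\,C_Z.
\]
For these $i$ and for $|z|\le Z$, Lemma~\ref{lem:strong} gives
\begin{equation}\label{eq:contract}
|f_{M\tilde y_i,M\tilde y_{i+1}}(z)|\le\tfrac35|z|+\tfrac1{10}\le Z.
\end{equation}

Now consider the orbit of $A_{m,M}(s)$. By \eqref{eq:koenigs}, its $x$-component at time $m+i$ is $\Phi(\rho^i\xi^{(m)})$, where $\xi^{(m)}\to\xi$. For large $m$ we have $\xi^{(m)}\in W$, so \eqref{eq:contract} applies during the first $m+j$ steps. At time $m+j$ we therefore have
\[
|z|\le(3/5)^{m+j}Z+\tfrac14\le\tfrac12,
\]
and the $x$-component tends to $\Phi(\rho^j\xi)$ as $m\to\infty$. The set in \eqref{eq:capture} is compact and $\Omega_M$ is open. Hence \eqref{eq:final} holds.

\subsection*{Step 5. Choice of the parameters}
Let $E_t$ be the set of all $s$ for which \eqref{eq:final} holds with $M=e^t$. The set $\{(X,M):X\in\Omega_M\}$ is open, so $\{(s,t):s\in E_t\}$ is a Borel set. By Steps~2 and~4, if $Ls'$ is admissible, then $s\in E_t$ for a set of $t$ of density one. Fubini's Theorem and Fatou's Lemma give
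\[
\liminf_{T\to\infty}\frac1T\int_0^T\mu(E_t)\,dt\ \ge\ \mu\{s:Ls'\text{ is admissible}\}>1-\eps.
\]
So we can fix $M=e^t$ with $\mu(E_t)>1-\eps$.

For all large $m$ we then have $\mu(A_{m,M}^{-1}(\Omega_M))>1-\eps$. By \eqref{eq:roots}, the set $A_{m,M}(\D^n)$ contains all roots of $F_M$ once $m$ is large. Applying Lemma~\ref{lem:pert} to $F_M$, $A_{m,M}$ and $\Omega_M$, we obtain Theorem~C. This completes the proof of the Main Theorem.\qed

\end{document}
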